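\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Classification of integrable discrete equations of cube type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Scalar equations relating eight fields at the vertices of a cube are studied,
with integrability understood as 4D consistency. We prove that, up to point
transformations, there are exactly four nondegenerate consistent systems: the
discrete BKP and CKP equations and their Schwarzian versions. The equations are
only assumed to be analytic, need not have any symmetry, and may differ from one
facet of the 4-cube to another. For equations with the symmetry of the cube the
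nondegeneracy condition is removed, and only linear equations have to be added
to the list.
\end{abstract}

\section{Introduction}\label{s:intro}

Miwa's discrete BKP equation \cite{Mi}
\begin{equation}\label{BKP}\tag{BKP}
 xx_{123}=x_1x_{23}-x_2x_{13}+x_3x_{12},
\end{equation}
where subscripts denote unit shifts, is the best known equation on $\mathbb Z^3$
which involves all eight vertices of an elementary cube. It can be imposed on
all three-dimensional faces of $\mathbb Z^4$ at once, although the Cauchy
problem for such a system looks overdetermined. Our aim is to find the equations
which share this property, called {\em 4D consistency}.

In two dimensions the analogous property \cite{NW,BS} led to the classification
of integrable quad-equations \cite{ABS03,ABS09}. Adler and Veselov \cite{AV}
showed that it is also responsible for a geometric criterion of well-posedness
of Cauchy problems on quad-graphs. Their paper ends by pointing to three
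dimensions and to the discrete BKP equation.

In three dimensions the six-point, or octahedron, equations were classified by
Adler, Bobenko and Suris \cite{ABS12}. Much less is known about eight-point
equations. Besides (\ref{BKP}), the standard examples are its Schwarzian version
\cite{NS,KS} and the discrete CKP equation \cite{Ka,Sch}; their consistency was
established in \cite{ABS03,TW09}. The only classification by consistency known
to us is due to Tsarev and Wolf \cite{TW08}. They considered one multi-affine
equation without parameters, invariant under all symmetries of the cube, and
showed by computer algebra that it is either linearizable or the Schwarzian BKP
equation. These assumptions exclude both the BKP and the CKP equation. Some
classes of 3D equations were studied with a different integrability test in
\cite{FNR}.

We make no assumption on the algebraic form or the symmetry of the equations.
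Section \ref{s:eq} introduces a nondegeneracy condition and describes four
systems which satisfy it. The main result, stated in Section \ref{s:main}, is
that there are no others (Theorem \ref{th:main}). Its proof starts from a
configuration of eight points in the projective plane attached to every
solution. In Section \ref{s:types} we show that the consistent systems fall into
two types. These are integrated in Sections \ref{s:tau} and \ref{s:flat}. No
computer calculations are used.

In Section \ref{s:sym} we remove the nondegeneracy condition for symmetric
equations with parameters (Theorem \ref{th:sym}) and classify the nondegenerate
multi-affine systems up to M\"obius transformations (Theorem \ref{th:aff}).

\section{Cube equations}\label{s:eq}

The vertices of a cube are labelled by the subsets $I$ of the set of directions,
and $x=x_\emptyset$. A {\em cube equation} is a relation
\[
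 F(x,x_1,x_2,x_3,x_{12},x_{13},x_{23},x_{123})=0
\]
between complex fields, considered near a solution at which

(i) the function $F$ is holomorphic;

(ii) all eight derivatives $F_v=\partial F/\partial x_v$ are different from zero.

This is the setting used in \cite{ABS12} for octahedron equations. Multivalued
equations are treated branch by branch. All statements are local and concern
generic solutions. Thus we shrink the neighbourhoods freely, so that each
function we meet vanishes either identically or nowhere, and each map has
constant rank.

\begin{definition}
Let eight cube equations be assigned to the facets of the 4-cube and satisfy
(i), (ii) at a common solution. The eleven Cauchy data $x,x_i,x_{ij}$ determine
the fields $x_{ijk}$ by four of the equations, and the other four give four
values of $x_{1234}$. The system is {\em 4D consistent} if these values coincide
identically. Two systems are {\em equivalent} if they are related by a symmetry
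of the 4-cube and point transformations $x_v\mapsto\varphi_v(x_v)$, chosen
independently at each vertex.
\end{definition}

We denote facets of the 4-cube by letters, and $\bar a$ is the facet opposite to
$a$. The letters $a,b,c,d$ always stand for facets from four different opposite
pairs, while $f$ is any of the eight facets. Juxtaposition means intersection:
$ab$ is a square, $abc$ is an edge and $abcd$ is a vertex.

For an edge $e=vw$ of a single cube put
\[
 Y_e=F_w\partial_{x_v}-F_v\partial_{x_w},\qquad r_e=F_v/F_w.
\]
Up to a factor, $Y_e$ is the only vector field on the hypersurface $F=0$ which
moves no fields outside $e$. Two disjoint edges $e,e'$ are called {\em
separated} if $Y_{e'}r_e=0$ on this hypersurface. This means that
$[Y_e,Y_{e'}]$ is a combination of $Y_e$ and $Y_{e'}$. Equivalently, when the
other four fields are frozen, the equation can be written as
$\varphi(x_v,x_w)=\psi(x_{v'},x_{w'})$, where $e'=v'w'$.

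A pair of disjoint edges is either {\em parallel} (opposite sides of a face), or
{\em antipodal}, or {\em skew} (of different directions).

\begin{definition}
A cube equation is {\em nondegenerate} if no two skew edges are separated. A
system is nondegenerate if all its equations are.
\end{definition}

\paragraph{Example 1.} Impose (\ref{BKP}) on all facets, with the directions
taken in increasing order. In terms of
$y_k=\sum_{|I|=k}x_Ie_I\in\Lambda^k\C^4$ the solution of the Cauchy problem is
given by the Pfaffian formulae (cf.\ \cite{HSp})
\begin{equation}\label{Pf}
 xy_3=y_1\wedge y_2,\qquad 2xy_4=y_2\wedge y_2.
\end{equation}
Up to signs the equation has the symmetry of the cube, and for $e=(x,x_1)$ we
have $r_e=-x_{123}/x_{23}$. Hence parallel edges are separated, while skew and
antipodal ones are not.

\paragraph{Example 2.} Let $A$ be a symmetric $4\times4$ matrix and $A_I$ its
principal submatrices. The fields
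\begin{equation}\label{minors}
 x_I=x\det A_I
\end{equation}
solve on each facet the discrete CKP equation, that is, they annihilate Cayley's
hyperdeterminant \cite{HSt,TW09,BSch}:
\begin{multline}\label{CKP}\tag{CKP}
 (xx_{123}-x_1x_{23}-x_2x_{13}-x_3x_{12})^2
 +4(xx_{12}x_{13}x_{23}+x_1x_2x_3x_{123})\\
 =4(x_1x_2x_{13}x_{23}+x_1x_3x_{12}x_{23}+x_2x_3x_{12}x_{13}).
\end{multline}
Formula (\ref{minors}) selects consistent branches. The equation has the
symmetry of the cube, and $-r_e=A_{33}-A_{13}A_{23}/A_{12}$ for
$e=(x_{12},x_{123})$. Up to factors, the vector fields of the skew edge
$(x_3,x_{13})$ and of the parallel edge $(x_1,x_{13})$ add the second row and
column of $A$ to the third and to the first, respectively. That of the antipodal
edge $(x,x_3)$ is $\delta A_{ij}=A_{i1}A_{2j}+A_{i2}A_{1j}$,
$\delta x=-2A_{12}x$. The corresponding derivatives of $-r_e$ are $P/A_{12}$,
$-A_{23}P/A_{12}^2$ and $PP'/A_{12}^2$, where
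\[
 P=A_{12}A_{23}-A_{13}A_{22},\qquad P'=A_{12}A_{13}-A_{11}A_{23}.
\]
So no edges are separated.

\paragraph{Example 3.} The Schwarzian BKP, or double cross-ratio, equation
\begin{equation}\label{SBKP}\tag{SBKP}
 \frac{(x-x_{13})(x_{12}-x_{23})}{(x-x_{23})(x_{12}-x_{13})}
 =\frac{(x_{123}-x_2)(x_3-x_1)}{(x_{123}-x_1)(x_3-x_2)}
\end{equation}
is 4D consistent \cite{ABS03}. It says that a M\"obius map takes
$x,x_{12},x_{13},x_{23}$ to the fields at the antipodal vertices, so it has the
symmetry of the cube. Each factor contains only one of $x,x_1,x_2,x_{12}$, hence
parallel edges are separated. Reordering the cross-ratios, one finds for
$e=(x,x_1)$
\[
 r_e=\frac{(x_{13}-x_{12})(x_2-x_1)(x_3-x_1)}{(x_2-x_3)(x_{12}-x)(x_{13}-x)}.
\]
This depends on $x_2$ but not on $x_{23},x_{123}$. Hence antipodal edges are
separated and skew ones are not.

\paragraph{Example 4.} Let $A$ be a symmetric matrix with indices $0,\dots,4$,
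and put
\begin{equation}\label{Schur}
 x_I=\det A_{\{0\}\cup I}/\tau_I,\qquad \tau_I=\det A_I,\qquad
 I\subset\{1,2,3,4\}.
\end{equation}
These fields do not change when the $i$-th row and column are rescaled, $i\ge1$.
If $A_{11}=A_{22}=1$ and $A_{12}=t$, then $x-x_1=A_{01}^2$ and
$x_2-x_{12}=(A_{01}-tA_{02})^2/(1-t^2)$, and likewise with $1$ and $2$
interchanged. Therefore, for suitable branches,
\[
 K_{ij}:=\left(\frac{\sqrt{(x_i-x)(x_{ij}-x_j)}+\sqrt{(x_j-x)(x_{ij}-x_i)}}
 {x_{ij}-x}\right)^2=\frac{\tau\tau_{ij}}{\tau_i\tau_j}.
\]
The shift $T_k$ replaces $A$ by a Schur complement, so this holds on all
squares. On each facet we obtain the Schwarzian CKP equation
\begin{equation}\label{SCKP}\tag{SCKP}
 T_3(K_{12})/K_{12}=T_2(K_{13})/K_{13}.
\end{equation}
Ratios of tau-functions are familiar in the theory of the CKP equation
(cf.\ \cite{Sch,BSch,FN}), although we have not met this closed form.

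Let us check consistency and nondegeneracy. Define $w=w^I\in\C^5$ by $w_0=1$,
$(Aw)_i=0$ for $i\in I$, and $w_i=0$ for the other $i\ge1$. Then $x_I=w^TAw$ and
$dx_I=w^T\,dA\,w$. Put $q_a=w_i$ for the facet $a=\{I:i\in I\}$ and
$q_{\bar a}=(Aw)_i$. For generic $A$ we have $q_f(w^I)\ne0$ exactly when
$I\in f$. Thus the variation of $A$ by the quadratic form $q_aq_b$ moves exactly
the fields on the square $ab$.

These variations change the Cauchy data in a triangular way, so the latter are
independent. As (\ref{Schur}) depends on only $15-4$ parameters, they determine
all fields. Each edge of a facet is its intersection with some square, so a
nontrivial relation between the $dx_I$ on a facet has no zero coefficients. This
proves (ii) and consistency.

The variations of $A$ just used come from the action of quadratic Hamiltonians
on the Lagrangian subspace $\{(w,Aw)\}\subset\C^{10}$. Their commutators are
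therefore given, up to a constant, by the Poisson brackets
\[
 \{q_aq_b,q_{\bar b}q_c\}=\pm q_aq_c,\quad
 \{q_aq_b,q_aq_{\bar b}\}=\pm q_a^2,\quad
 \{q_aq_b,q_{\bar a}q_{\bar b}\}=\pm q_aq_{\bar a}\pm q_bq_{\bar b}.
\]
Restrict these to the facet $d$. The first shows that skew edges are not
separated. So does the second for parallel edges, since $q_a/q_b$ takes
different values at the ends of $abd$. The third moves no fields, so antipodal
edges are separated.

\paragraph{Example 5.} Linear equations are degenerate. More generally, let
$\Delta_i=T_i-1$. Impose on the two facets with directions $1,2,3$ an equation
\[
 G(\Delta_1\Delta_2x,\ \Delta_1\Delta_3x,\ \Delta_2\Delta_3x,\
 \Delta_1\Delta_2\Delta_3x)=0,
\]
and on the other six the equations $\Delta_i\Delta_j\Delta_4x=0$. This system is
consistent for any $G$ satisfying (i), (ii). So a finite list cannot exist
without some assumption of nondegeneracy or symmetry.

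\section{Classification theorem}\label{s:main}

\begin{theorem}\label{th:main}
Near a generic solution, every nondegenerate 4D consistent system of cube
equations is equivalent to exactly one of the systems {\rm(\ref{BKP})},
{\rm(\ref{CKP})}, {\rm(\ref{SBKP})}, {\rm(\ref{SCKP})} of Examples 1--4.
\end{theorem}

We have seen that these four systems are consistent and nondegenerate. They are
pairwise inequivalent, because they separate different pairs of edges:
\begin{center}
\begin{tabular}{l|cccc}
 & BKP & CKP & SBKP & SCKP\\ \hline
 parallel edges separated & yes & no & yes & no\\
 antipodal edges separated & no & no & yes & yes
\end{tabular}
\end{center}

The proof that the list is complete begins with the linearized system. Let
$F_a=0$ be the equations, $F_{a,v}=\partial F_a/\partial x_v$, and let
$M\subset\C^{16}$ be the 11-dimensional manifold of solutions. Along $M$ the
eight differentials $dF_f$ have rank five. They satisfy three independent linear
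relations, which we write as
\[
 \sum_fp_f\,dF_f=0,\qquad p_f:M\to\C^3.
\]
Denote $[abc]=\det(p_a,p_b,p_c)$, and $[abm]=\det(p_a,p_b,m)$ for $m\in\C^3$.

\begin{lemma}\label{l:points}
For each vertex $v=abcd$ any three of $p_a,p_b,p_c,p_d$ are independent. There
are nonzero functions $h_v$ on $M$ such that
\begin{equation}\label{Fav}
 F_{a,v}=\pm[bcd]/h_v,
\end{equation}
where the sign changes when one of $b,c,d$ is replaced by its opposite.
\end{lemma}
\begin{proof}
The coefficient of $dx_v$ gives $\sum_{f\ni v}F_{f,v}p_f=0$, with nonzero
coefficients. So if the four vectors at $v$ span $\C^3$, then any three of them
do, and the vectors at each neighbouring vertex span $\C^3$ as well. The
differentials of the four equations containing $x$ are independent, hence the
vectors of the other four facets span $\C^3$. This proves the first claim. Now
(\ref{Fav}) is Cramer's rule, with the parity of $v$ included in $h_v$.
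\end{proof}

Thus a solution defines eight points $p_f$ of $\CP^2$, up to a projective
transformation. We may change the basis of $\C^3$ and rescale the $p_f$. Then
(\ref{Fav}) still holds, with new $h_v$, up to a factor depending only on $a$.
Such factors play no role below. Once the $p_f$ are chosen, the $h_v$ are
determined up to a common factor.

For each of the 24 squares define a vector field $D_{ab}=D_{ba}$ by
\begin{equation}\label{D}
 D_{ab}x_v=\frac{h_v}{[abc][abd]}\quad\text{for } v=abcd,\qquad
 D_{ab}x_v=0\quad\text{for } v\notin ab.
\end{equation}
(In rigidity theory the numbers $1/([abc][abd])$ are the standard self-stress of
a complete graph on four points.) The field $D_{ab}$ is tangent to $M$. Indeed,
the two terms of $dF_d(D_{ab})$ are $\pm1/[abd]$ and cancel. Next, take a basis
in which $p_a=(1,0,0)$, $p_b=(0,1,0)$, and $p_c$, $p_d$ are proportional to
$(\xi_c,\eta_c,1)$, $(\xi_d,\eta_d,1)$. Up to factors independent of $c,d$,
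\begin{equation}\label{xieta}
 F_{a,v}D_{ab}x_v=\pm(\xi_c-\xi_d),\qquad F_{b,v}D_{ab}x_v=\pm(\eta_c-\eta_d),
\end{equation}
and the alternating sums over the square vanish. The Pl\"ucker identity in
$\C^3/p_b$ gives
\begin{equation}\label{rel}
 \sum_a[bam]D_{ab}=0,\qquad m\in\C^3,
\end{equation}
where $a$ runs over the six facets meeting $b$ in a square.

Fix a vertex $o$. For each of the eleven vertices at distance at most two from
$o$, choose a square in which it is the vertex nearest to $o$. The eleven fields
$D$ act triangularly on the corresponding $x_v$, so they form a basis of $TM$.
In particular,
\begin{equation}\label{ker}
 \text{the fields $D_{ab}$ with $o\notin ab$ span $\ker dx_o$.}
\end{equation}

For a set $U$ of vertices let $V(U)$ consist of the tangent vectors to $M$ which
move no fields outside $U$. This distribution is integrable. If $U$ is connected
and meets $k$ facets, then
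\begin{equation}\label{dim}
 \dim V(U)=|U|-k+3.
\end{equation}
Indeed, let $(y_f)$ be a relation between the $k$ differentials restricted to
$\C^U$. At each $v\in U$ the four numbers $y_f$ are the values of a linear form
on the $p_f$. The forms at neighbouring vertices agree on a basis, so they all
coincide, and there are exactly three relations.

Write $V^a=V(a)$. By (\ref{dim}), $V(abc)=0$, the space $V(ab)$ is spanned by
$D_{ab}$, and $V^a$ has the basis $D_{ab},D_{a\bar b},D_{a\bar c},D_{a\bar d}$.
Moreover,
\begin{gather*}
 V(a\cup b)=V^a+V^b,\qquad V(ab\cup ac)=\langle D_{ab},D_{ac}\rangle,\\
 V(ab\cup\bar bc)=\langle D_{ab},D_{\bar bc},D_{ac}\rangle,
\end{gather*}
of dimensions $7$, $2$ and $3$. So $M$ projects submersively onto each
hypersurface $F_a=0$. A function depends only on the fields of the facet $a$ if
and only if it is killed by $V^{\bar a}$, and only on those of the square $ab$
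if and only if it is killed by $V^{\bar a}+V^{\bar b}$. In particular, by
(\ref{Fav}),
\begin{equation}\label{basic}
 Z\log\bigl(h_{abcd}/[bcd]\bigr)\ \text{ does not depend on $b,c,d$, for }
 Z\in V^{\bar a}.
\end{equation}

Integrability of $V(ab\cup\bar bc)$ allows us to define functions $n^b_{ac}$ by
\begin{equation}\label{n}
 [D_{ab},D_{\bar bc}]\equiv n^b_{ac}D_{ac}\pmod{D_{ab},\,D_{\bar bc}}.
\end{equation}
On the facet $d$ the three fields project to independent multiples of $Y_{abd}$,
$Y_{\bar bcd}$, $Y_{acd}$, and the first two of these edges are skew. Hence {\em
the system is nondegenerate if and only if all $n^b_{ac}\ne0$.} We assume this
until the end of Section \ref{s:flat}.

\begin{lemma}\label{l:gen}
Any three of the eight vectors $p_f$ are independent.
\end{lemma}
\begin{proof}
By Lemma \ref{l:points} we only have to exclude $[c\bar cd]=0$. In that case
$[bcd]/[b\bar cd]=[acd]/[a\bar cd]$. By (\ref{Fav}), the function $r_e$ of the
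edge $e=abd$ is then the same for the facets $a$ and $b$. So it is killed by
$D_{\bar bc}\in V^{\bar b}$, and the skew edges $abd$ and $a\bar bc$ of the
facet $a$ are separated.
\end{proof}

\section{Two types of consistent systems}\label{s:types}

\begin{definition}
The square $ab$ is {\em flat} if $[D_{ab},D_{\bar a\bar b}]$ is a combination of
$D_{ab}$ and $D_{\bar a\bar b}$. It is {\em projectable} if $D_{ab}$ has a
nonzero multiple $X_{ab}$ such that each $X_{ab}x_{abcd}$ depends only on the
four fields of the square $cd$.
\end{definition}

Flatness means that $D_{\bar a\bar b}$ kills the ratios of the components of
$D_{ab}$. So all squares are flat if and only if antipodal edges are separated
in all facets. The condition on $X_{ab}$ means that $[X_{ab},V^f]\subset V^f$
for $f=c,\bar c,d,\bar d$.

\begin{lemma}\label{l:proj}
If $ab$ is not flat, then the four squares $cd$ are projectable.
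\end{lemma}
\begin{proof}
Fix $c,d$. Put $\phi_{ab}=d\log(D_{cd}x_{abcd})$, and define $\phi_{a\bar b}$,
$\phi_{\bar ab}$, $\phi_{\bar a\bar b}$ likewise. The ratio of the components of
$D_{cd}$ on the edge $acd$ is determined by $F_a$. Hence
\begin{equation}\label{phi}
 \phi_{ab}=\phi_{a\bar b}\ \text{ on } V^{\bar a},\qquad
 \phi_{ab}=\phi_{\bar ab}\ \text{ on } V^{\bar b},
\end{equation}
and the same holds with $a$ or $b$ replaced by its opposite. We shall find a
closed form $\omega$ such that
\begin{equation}\label{omega}
 \omega=\phi_{ab}\ \text{ on } V^{\bar a}+V^{\bar b},
 \quad\text{and likewise for } a\bar b,\ \bar ab,\ \bar a\bar b.
\end{equation}
If $\omega=d\log g$, then $X_{cd}=D_{cd}/g$ is the required field.

{\em Existence.} By (\ref{phi}), the exact form $\phi_{a\bar b}-\phi_{\bar ab}$
kills $D_{ab}$ and $D_{\bar a\bar b}$, and therefore their commutator. These
three independent fields lie in
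\[
 (V^{\bar a}+V^b)\cap(V^a+V^{\bar b})=V(ab\cup\bar a\bar b).
\]
This space has dimension three. Indeed, the proof of (\ref{dim}) applies,
because the linear forms of the two squares agree on the basis
$p_c,p_{\bar c},p_d$. So the two 7-dimensional spaces span $TM$, and there is a
unique $\omega$ equal to $\phi_{a\bar b}$ on the first and to $\phi_{\bar ab}$
on the second. By (\ref{phi}) it satisfies all four conditions (\ref{omega}).

{\em Closedness.} The form $d\omega$ vanishes on each of the four integrable
distributions in (\ref{omega}). Hence $D_{ab}$, $D_{a\bar b}$, $D_{\bar ab}$,
$D_{\bar a\bar b}$ lie in its kernel. Put
\[
 \theta_a=\sum_{v\in ab}F_{a,v}dx_v=-\sum_{v\in a\bar b}F_{a,v}dx_v,\qquad
 \theta_b=\sum_{v\in ab}F_{b,v}dx_v.
\]
A form which kills $V^{\bar a}+V^b+V^{\bar b}$ is a combination of the $dx_v$ on
$ab$, and also of those on $a\bar b$, so it is a multiple of $\theta_a$. Thus
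\begin{equation}\label{iZ}
 \iota_Zd\omega\in\langle\theta_a\rangle\ \text{ for } Z\in V^{\bar a},\qquad
 \iota_Zd\omega\in\langle\theta_b\rangle\ \text{ for } Z\in V^{\bar b}.
\end{equation}
Suppose that $d\omega\ne0$. Conditions (\ref{omega}) are symmetric in
$a,\bar a,b,\bar b$, so we may assume that $\iota_Zd\omega\ne0$ for some
$Z\in V^{\bar a}$. Then $\ker d\omega\subset\ker\theta_a$. Consider the bilinear
form
\[
 L(Y,Z)=\theta_a([Y,Z])=\sum_{v\in ab}(Yx_v)(ZF_{a,v}),\qquad
 Y\in V^b,\ Z\in V^{\bar b}.
\]
The kernel of a closed form is integrable, so $L(D_{ab},D_{a\bar b})=0$.

We claim that $L$ has rank at most one. Write
$\phi_{ab}-\omega=\sum_{v\in ab}\gamma_vdx_v$, and regard $\gamma=(\gamma_v)$ as
a map to $\C^4$ from a leaf of $V^{\bar a}+V^{\bar b}$. Along this leaf
$\sum(Z\gamma_v)dx_v=-\iota_Zd\omega$. By (\ref{iZ}), the image $\Sigma$ of
$\gamma$ has dimension at most two. Each leaf of $V^{\bar a}$ is mapped onto a
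piece of a straight line in $\Sigma$, whose direction is
$\delta=(F_{a,v})_{v\in ab}\in\CP^3$.

If $\Sigma$ is a curve, then $\delta$ is constant. If it is a plane, then
$\delta$ stays on a projective line. Otherwise at most two lines pass through a
generic point of $\Sigma$, so $\delta$ is locally a function on $\Sigma$,
constant along the lines. In all cases $\delta$ has rank at most one on the
leaf. If $Z\in V^{\bar b}$ preserves $\delta$, then $L(Y,Z)$ is a multiple of
$\theta_a(Y)=0$. This proves the claim.

It follows that $L(D_{ab},\cdot)=0$ or $L(\cdot,D_{a\bar b})=0$. But by
(\ref{n}) both $L(D_{ab},D_{\bar bc})$ and $L(D_{bc},D_{a\bar b})$ are nonzero
multiples of
\[
 \theta_a(D_{ac})=\pm\frac1{[acb]}\left(\frac{[bcd]}{[acd]}
 -\frac{[bc\bar d]}{[ac\bar d]}\right)
 =\pm\frac{[cd\bar d]}{[acd][ac\bar d]},
\]
which is not zero by Lemma \ref{l:gen}. This contradiction shows that
$d\omega=0$.
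\end{proof}

\begin{lemma}\label{l:notflat}
If $\bar bc$ is projectable, then $ab$ is not flat.
\end{lemma}
\begin{proof}
If $ab$ is flat, then $D_{ab}$ and $D_{\bar a\bar b}$ have commuting nonzero
multiples $X$ and $Y$. The field $W=X_{\bar bc}$ preserves $V^a$ and
$V^{\bar a}$. Hence
\[
 [Y,W]\in V(\bar a\bar b\cup\bar bc)\cap V^{\bar a}=\langle Y\rangle,\qquad
 [X,W]\in V(ab\cup\bar bc)\cap V^a=\langle X,D_{ac}\rangle.
\]
By the Jacobi identity, $[Y,[X,W]]=[X,[Y,W]]$ is a multiple of $Y$. On the other
hand, applying (\ref{n}) twice, we see that it is a combination of the
independent fields $X,Y,D_{ac},D_{\bar bc}$ with a nonzero last coefficient.
\end{proof}

Suppose that some square $ab$ is not flat. By Lemma \ref{l:proj} the four
squares $cd$ are projectable. By Lemma \ref{l:notflat}, none of the sixteen
squares with one letter from $\{a,\bar a,b,\bar b\}$ and one from
$\{c,\bar c,d,\bar d\}$ is flat. By Lemma \ref{l:proj} these sixteen are
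projectable. One more application of the two lemmas reaches all 24 squares. We
have proved that {\em either all squares are projectable, or all squares are
flat.}

\section{Projectable case: the BKP and CKP equations}\label{s:tau}

Identify the facet $\{I:i\in I\}$ with the vector $e_i$ and the opposite facet
with $-e_i$. The square $ab$ becomes the root $\alpha=a+b$ of the root system
$D_4$, and the vertex $abcd$ becomes the vector $v=\frac12(a+b+c+d)$. Then
$v\in\alpha$ if and only if $(\alpha,v)=1$. We first recover a torus from the
fields $X_\alpha$, following the usual pattern for Steinberg presentations.

\paragraph{Commutation relations.} Since $X_{ab}$ preserves the distributions
$V^c$ and $V^d$, both $[X_{ab},X_{ac}]$ and $[X_{ab},X_{cd}]$ lie in $V(abc)=0$,
while $[X_{ab},X_{\bar bc}]\in V(ac)$. Thus
\[
 [X_\alpha,X_\beta]=0\ \text{ if }(\alpha,\beta)=1,\qquad
 [X_\alpha,X_\beta]=N_{\alpha,\beta}X_{\alpha+\beta}\ \text{ if }
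 (\alpha,\beta)=-1,
\]
with $N_{\alpha,\beta}\ne0$. The fields $X_{ab},X_{\bar bc},X_{ac}$ project to
both facets $d,\bar d$, so their coefficient $N$ is killed by $V^d+V^{\bar d}$.
By (\ref{n}) these distributions and their commutators span $TM$. Hence all
$N_{\alpha,\beta}$ are constant.

Put $H_\alpha=[X_\alpha,X_{-\alpha}]$. For $(\alpha,\beta)=-1$ the Jacobi
identity gives
\[
 [H_\alpha,X_\beta]=-kX_\beta,\qquad
 [H_\alpha,X_{\alpha+\beta}]=kX_{\alpha+\beta},\qquad
 k=N_{\alpha,\beta}N_{-\alpha,\alpha+\beta}\ne0.
\]
Every remaining root is a sum of two roots whose scalar products with $\alpha$
are $\pm1$. So all $X_\beta$ are eigenvectors of $\operatorname{ad}H_\alpha$.
The eigenvalue is additive in $\beta$, and therefore linear. It vanishes on the
vectors $\alpha+2\beta$ with $(\alpha,\beta)=-1$, which span $\alpha^\perp$.
After rescaling the $X_\alpha$ by constants we get
\[
 [H_\alpha,X_\beta]=(\alpha,\beta)X_\beta.
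\]
The Jacobi identity for $X_\alpha,X_\beta,X_{-\alpha-\beta}$ expresses
$H_{\alpha+\beta}$ through $H_\alpha,H_\beta$ with constant coefficients.
Comparing eigenvalues gives $H_{\alpha+\beta}=H_\alpha+H_\beta$. So we can define
$H_\mu$ linearly for all $\mu\in\C^4$.

If $v\notin\beta$, then $X_\beta H_\mu x_v=0$. By (\ref{ker}), $H_\mu x_v$ is a
function of $x_v$ alone. It vanishes when $\mu$ is a root orthogonal to $v$, and
such roots span $v^\perp$. Hence $H_\mu x_v=-(\mu,v)\zeta_v(x_v)$.

\paragraph{The fields on one square.} Let $\alpha=ab$. Denote the vertices of
the square $cd$ by $v=abcd$, $w=v-\alpha$, $u$ and $u'$. The nonzero functions
$\psi=X_\alpha x_v$ and $\tilde\psi=X_{-\alpha}x_w$ depend only on the fields at
these vertices, and
\[
 H_\alpha x_v=-\tilde\psi\,\partial\psi/\partial x_w,\qquad
 H_\alpha x_w=\psi\,\partial\tilde\psi/\partial x_v.
\]
If $\zeta_v=0$, then $\psi$ does not depend on $x_w$, and
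$2\psi=[H_\alpha,X_\alpha]x_v=0$, which is impossible. So point transformations
achieve $\zeta_v=x_v\ne0$ at all vertices.

We say that a function $y$ has weight $\nu$ if $H_\mu y=-(\mu,\nu)y$. Then
$x_v$ has weight $v$, and $X_\alpha$ subtracts $\alpha$ from the weight. The
functions of weight zero on our square are the functions of
$\rho=x_vx_w/(x_ux_{u'})$. Hence $\psi=x_wg(\rho)/\rho$ and
$\tilde\psi=x_v\tilde g(\rho)/\rho$, and the last display becomes
$\tilde gg'=g\tilde g'=\rho$. Therefore $\tilde g/g$ is constant and
$g^2=k^2(\rho^2-\kappa)$, with constants $k\ne0$ and $\kappa$. In other words,
with $R=(x_v^2x_w^2-\kappa x_u^2x_{u'}^2)^{1/2}$,
\begin{equation}\label{sl2}
 X_\alpha x_v^2=2kR,\qquad X_\alpha R=kx_w^2,\qquad X_\alpha x_w^2=0.
\end{equation}
The constants may depend on $\alpha$ and $v$.

We need two more facts. First, on the facets $\pm e_i$ the field $H_{e_i}$ is a
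multiple of the Euler field. So all eight equations are homogeneous, and $M$ is
invariant under a common rescaling of the fields. Second, the fields
$X_{e_i-e_j}$ generate a copy of $\mathfrak{sl}_4$, by Serre's theorem
\cite[\S18.3]{Hu}. This algebra kills $x=x_\emptyset$.

\paragraph{Case 1: some $\kappa\ne0$.} After a symmetry of the 4-cube we may
assume that this happens for $u=\emptyset$, $v=\{1\}$, $w=\{2\}$. The weight
vector $x_1^2/x^2$ is killed by all $X_{e_i-e_j}$ with $i\ne1$, and by
$X_{e_1-e_2}^3$. These are the defining relations of the irreducible module
$S^2\C^4$ \cite[\S21.4]{Hu}. Hence there is a symmetric matrix of functions
$A_{ij}$, of weights $e_i+e_j$, on which $\mathfrak{sl}_4$ acts by infinitesimal
congruences, and $A_{11}=x_1^2/x^2$.

Apply (\ref{sl2}) to the squares containing $\emptyset$. It shows that $A_{jj}$
is a nonzero constant multiple of $x_j^2/x^2$, and that $A_{ij}$ depends only on
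$x,x_i,x_j,x_{ij}$. Computing $2yX^2y-(Xy)^2$ for $y=A_{ii}$ and
$X=X_{e_i-e_j}$ in two ways gives
\[
 A_{ii}A_{jj}-A_{ij}^2=\mathrm{const}\cdot x_{ij}^2/x^2.
\]
The constant is nonzero for $\{i,j\}=\{1,2\}$. It is then nonzero for all pairs,
since the $2\times2$ minors of a symmetric matrix span an irreducible module. So
$x$ and the entries of $A$ are coordinates on $M$, and $x_I$ depends only on $x$
and $A_I$.

By homogeneity, $x_I^2/x^2$ is a function of $A_I$ alone. It is killed by
$X_{e_i-e_j}$ for $i,j\in I$, so it is a function of $\det A_I$. Both have the
nonzero weight $2\sum_{i\in I}e_i$, whence $x_I^2=k_Ix^2\det A_I$ with constants
$k_I\ne0$. The point transformations $x_I\mapsto x_I^2/k_I$ give (\ref{minors}).

\paragraph{Case 2: all $\kappa=0$.} Now $X_\alpha x_v$ is a nonzero constant
multiple of $x_{v-\alpha}$ for $v\in\alpha$. The $x_I$ with $|I|=k$ span an
$\mathfrak{sl}_4$-module with the same weights as the $k$-th exterior power of
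the module spanned by the $x_i$. These modules are therefore isomorphic. After
rescaling the $x_I$, the algebra acts on all $y_k=\sum x_Ie_I\in\Lambda^k\C^4$
through the same linear transformations of $\C^4$.

In the coordinates $x,y_1,y_2$ the field $X_{e_i+e_j}$ is a constant multiple of
$x\,\partial/\partial x_{ij}$. It takes $x_{ijk}$ and $x_{ijkl}$ to constant
multiples of $x_k$ and $x_{kl}$. Hence
\[
 xy_3=B(y_1,y_2)+C(x,y_1),\qquad xy_4=Q(y_2)+C'(x,y_1),
\]
where $B\ne0$ is bilinear and $Q\ne0$ is quadratic. Each term is equivariant,
since the action preserves the degree in $y_2$. So $B$ and $Q$ are multiples of
$y_1\wedge y_2$ and $y_2\wedge y_2$. The stabilizer of $y_1$ in
$\mathfrak{sl}_4$ annihilates no nonzero 3-vector, so $C=0$. The function $C'$
is invariant and has weight zero, so it is constant, and it vanishes by
homogeneity. Rescaling $y_3$ and $y_4$, we arrive at (\ref{Pf}).

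\section{Flat case: the Schwarzian equations}\label{s:flat}

Assume now that all squares are flat. We shall determine how the eight points
move, and then show that this motion determines the system.

\begin{lemma}\label{l:move}
There are matrices $\Gamma_{ab}\in\mathfrak{sl}_3$ such that
$D_{ab}p_f\equiv\Gamma_{ab}p_f\pmod{p_f}$ for $f\ne a,b$. The relative
velocities $u_a^b=D_{ab}p_a-\Gamma_{ab}p_a\in\C^3/p_a$ satisfy
\begin{equation}\label{star}
 -\frac{[a\,c\,u_a^b]}{[ac\bar b]}=\frac{[a\,c\,u_c^{\bar b}]}{[acb]}
 =n^b_{ac}\ne0.
\end{equation}
\end{lemma}
\begin{proof}
Write (\ref{xieta}) for the square $\bar a\bar b$. The field $D_{ab}$ does not
move the fields on $\bar a$ and $\bar b$, and by flatness it preserves the
ratios of the components of $D_{\bar a\bar b}$. So it preserves the ratios of
the four differences $\xi_c-\xi_d$, and those of the $\eta_c-\eta_d$. These
ratios determine the six points $p_f$, $f\ne a,b$, up to a projective
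transformation. This gives $\Gamma_{ab}$.

Let $v=a\bar bcd$ and $w=\bar a\bar bcd$. Evaluating (\ref{n}) on $x_v$ and
$x_w$, we find
\[
 D_{ab}\log\frac{D_{\bar bc}x_v}{D_{\bar bc}x_w}
 =n^b_{ac}\frac{D_{ac}x_v}{D_{\bar bc}x_v}=-n^b_{ac}\frac{[\bar bcd]}{[acd]}.
\]
By (\ref{basic}) for the facet $\bar b$, the left-hand side is the logarithmic
derivative of the cross-ratio
$[acd][\bar bc\bar a]/([\bar acd][\bar bca])$. Of its five points only $p_a$
has a relative velocity, $u=u_a^b$. So this derivative equals
\[
 \frac{[ucd]}{[acd]}-\frac{[\bar bcu]}{[\bar bca]}
 =\frac{[acu][\bar bcd]}{[ac\bar b][acd]}.
\]
This gives the first expression for $n^b_{ac}$. The second follows from
$n^b_{ac}=-n^{\bar b}_{ca}$.
\end{proof}

When the eight points lie on a conic, we identify $\C^3$ with $S^2\C^2$ and
normalize so that $p_a=s_a^2$, $s_a\in\C^2$, and $[abc]=(ab)(bc)(ca)$, where
$(ab)=\det(s_a,s_b)$.

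\begin{lemma}\label{l:kinds}
The system is of one of the following two kinds, where all $\lambda_f\ne0$.

{\rm I.} No seven points lie on a conic, and
\[
 u_a^b=\lambda_bp_{\bar b},\qquad \lambda_{\bar b}=-\lambda_b,\qquad
 \sum_f\lambda_f\,p_f\otimes p_{\bar f}=0.
\]

{\rm II.} All eight points lie on a conic, $u_a^b=2s_aw_a^b$, and
\[
 w_a^b=\frac{\lambda_bs_{\bar b}}{(ba)},\qquad \lambda_{\bar b}=\lambda_b,\qquad
 \sum_f\lambda_f\,s_f\otimes s_{\bar f}=0.
\]
\end{lemma}
\begin{proof}
Put $G_b(m)=-\sum_a[bam]\Gamma_{ab}$, so that $G_b(p_b)=0$. Applying (\ref{rel})
to $p_a$, $p_{\bar b}$ and $p_b$ gives, modulo these vectors respectively,
\begin{equation}\label{G}
 G_b(m)p_a\equiv[bam]u_a^b,\qquad G_b(m)p_{\bar b}\equiv0,\qquad
 G_b(m)p_b\equiv\sum_a[bam]u_b^a.
\end{equation}

1) Suppose that no seven points lie on a conic. The quadratic map
$p\mapsto G_b(p)p$, taken modulo $p$, is a section of $T_{\CP^2}(1)$. By
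(\ref{G}) it vanishes at all eight points. A section of $T_{\CP^2}(k)$ with
isolated zeros has at most $c_2=k^2+3k+3$ of them, and there are no nonzero
sections for $k\le-2$. So the zeros of a nonzero section of $T_{\CP^2}(1)$
consist of at most seven points, or a line and at most three points, or a conic
and at most one point. By Lemma \ref{l:gen} and our assumption, the section is
zero.

Thus $G_b(p)p=\ell(p)p$ for a linear form $\ell$ with $\ell(p_b)=0$. The
expression $G_b(m)p-\ell(m)p$ is skew in $m,p$ and vanishes for $m=p_b$, so it
equals $[bpm]u$ for some $u\in\C^3$. The first two relations (\ref{G}) give
$u_a^b=u=\lambda_bp_{\bar b}$. Then (\ref{star}) gives
$\lambda_{\bar b}=-\lambda_b\ne0$. The third relation says that the bivector
$\sum\lambda_fp_f\otimes p_{\bar f}$ vanishes modulo $p_b$. This holds for all
$b$, so the bivector is zero.

2) Suppose that at least seven points lie on a conic, identically on $M$. The
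conic is smooth by Lemma \ref{l:gen}. Relative to $\Gamma_{ab}$, the field
$D_{ab}$ fixes five of these points, and so it fixes the conic. Hence $u_a^b$ is
tangent to the conic whenever $p_a$ lies on it.

Assume that one point $p_{\bar b}$ lies off the conic. By (\ref{G}), $G_b(m)$ is
tangent to the conic at six points, so it preserves the conic. It also fixes
$p_{\bar b}$. Such elements of $\mathfrak{sl}_3$ form a line, hence $G_b(m)=0$
for some $m$ not proportional to $p_b$. Since $u_a^b\ne0$, we get $[bam]=0$ for
six facets $a$, contrary to Lemma \ref{l:gen}.

So all points lie on the conic and $u_a^b=2s_aw_a^b$, where $w_a^b\in\C^2/s_a$
is the relative velocity of $s_a$. Put
$k(a,b)=\det(w_a^b,s_a)\,(ba)/(\bar ba)$. Since
$[a\,c\,u_a^b]=(ac)(ca)\det(w_a^b,s_a)$, relation (\ref{star}) reads
$k(a,b)=k(c,\bar b)\ne0$. Therefore $k(a,b)=\lambda_b=\lambda_{\bar b}$ does not
depend on $a$, which is the stated formula for $w_a^b$.

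For $m=s^2$ we have $[bam]=(ba)(as)(sb)$. By the first relation (\ref{G}),
$G_b(m)$ acts on $\CP^2$ as the linear map
$t\mapsto\lambda_b(sb)(ts)s_{\bar b}$ of $\C^2$ does. The third relation becomes
$\sum_f\lambda_f(fs)s_{\bar f}\equiv0\pmod{s_b}$. As $s$ and $b$ are arbitrary,
$\sum\lambda_fs_f\otimes s_{\bar f}=0$.
\end{proof}

Let $\mathcal Z$ be the space of projective classes of eight labelled points
with no three collinear for kind I, and of eight labelled points on a smooth
conic for kind II. It is irreducible, of dimension $8$ or $5$. Our points define
a map $\Phi:M\to\mathcal Z$.

\begin{lemma}\label{l:sub}
The points determine $(\lambda_f)$ up to a common factor, and $\Phi$ is a
submersion.
\end{lemma}
\begin{proof}
The four lines $p_ap_{\bar a}$ are not concurrent. Otherwise $D_{ab}$, relative
to $\Gamma_{ab}$, would fix their common point and $p_{\bar a}$, so that $u_a^b$
would point towards $p_{\bar a}$. This contradicts Lemma \ref{l:kinds}. Hence
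the four bivectors $p_a\wedge p_{\bar a}$ span $\Lambda^2\C^3$. For kind II the
poles $s_as_{\bar a}$ of the four lines span $S^2\C^2$. This proves the first
claim.

Let $z_f=p_f$ for kind I and $z_f=s_f$ for kind II. The relation
$\sum\lambda_fz_f\otimes z_{\bar f}=0$ says that the rows of the matrix $(z_f)$
span an isotropic subspace of $\C^8$ for the form
$\sum\lambda_fy_fy'_{\bar f}$. This form is nondegenerate, and is skew for kind
I and symmetric for kind II. By the spanning property, any infinitesimal
variation of the $z_f$ can be corrected by rescalings so as to preserve
isotropy. By the infinitesimal form of Witt's theorem, it is then induced by an
element of $\mathfrak{sp}_8$ or $\mathfrak{so}_8$.

These algebras are spanned by rescalings, by the variations
$\delta z_a=\lambda_bz_{\bar b}$, $\delta z_b=\pm\lambda_az_{\bar a}$, which are
multiples of those given by $D_{ab}$, and for $\mathfrak{sp}_8$ also by the
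variations $\delta p_a=p_{\bar a}$. To obtain the last ones, take a linear form
$\ell$ with $\ell(p_a)=1$ and $\ell(p_{\bar a})=0$. The field
$\sum_b\ell(p_b)D_{ab}$ gives $\delta p_b=\lambda_a\ell(p_b)p_{\bar a}$,
$\delta p_{\bar a}=0$ and
$\delta p_a=\sum_b\lambda_b\ell(p_b)p_{\bar b}=-\lambda_ap_{\bar a}$.
Subtracting the linear map $p\mapsto\lambda_a\ell(p)p_{\bar a}$ leaves only
$\delta p_a=-2\lambda_ap_{\bar a}$.
\end{proof}

\begin{lemma}\label{l:rigid}
Two systems $M$, $M'$ of the same kind are related by point transformations near
any two generic solutions with the same image in $\mathcal Z$.
\end{lemma}
\begin{proof}
We use Cartan's technique of the graph. Choose $z_f$ and $\lambda_f$ as local
holomorphic functions on $\mathcal Z$ and use them for both systems. By Lemma
\ref{l:sub} this is possible, and it fixes the common factors of the $h_v$ and
of the $h'_v$. Put $\sigma_v=dx_v/h_v$ and $\sigma'_v=dx'_v/h'_v$.

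By (\ref{D}) and Lemma \ref{l:kinds}, the values $\sigma_v(D_{ab})$ and
$d\Phi(D_{ab})$ depend only on the point of $\mathcal Z$, in the same way for
both systems. So at each point of $M\times_{\mathcal Z}M'$ there is an
isomorphism $J:TM\to TM'$, $D_{ab}\mapsto D'_{ab}$, with
$J^*\sigma'_v=\sigma_v$ and $d\Phi'\circ J=d\Phi$. The graphs of $J$ form the
distribution $\sigma_v=\sigma'_v$ on $M\times_{\mathcal Z}M'$. We show that it
is integrable.

Put $\pi_v=d\log h_v-J^*d\log h'_v$, so that
$d\sigma_v-J^*d\sigma'_v=-\pi_v\wedge\sigma_v$. By (\ref{basic}), the
restriction of $\pi_v$ to $V^a$ is the same for all $v\in\bar a$. Denote it by
$\pi^a$. Taking $v\in\bar a\bar b$, we see that $\pi^a(D_{ab})=\pi^b(D_{ab})$.

These forms extend to one form on $TM$. Indeed, fix a vertex $o=abcd$. Define
$\pi$ to be $\pi_o$ on $\ker\sigma_o$, and put $\pi(D_{ab})=\pi^a(D_{ab})$. Then
$\pi=\pi^f$ on $V^f$ for $f\not\ni o$. For $f\ni o$ the two forms agree on the
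three fields $D$ of the squares in $f$ which do not contain $o$. Any square in
$f$ containing $o$ completes these to a basis of $V^f$. Using $D_{ab}$ we get
$\pi=\pi^f$ for $f=a,b$, and then, using $D_{ac}$ and $D_{ad}$, for $f=c,d$.

By (\ref{ker}), $\pi_v-\pi$ is a multiple of $\sigma_v$. Hence
\[
 d\sigma_v-J^*d\sigma'_v=-\pi\wedge\sigma_v\quad\text{for all } v.
\]
For a function $t$ on $\mathcal Z$ we can write $dt=\sum k_v\sigma_v$ on $M$ and
$dt=\sum k_v\sigma'_v$ on $M'$, with the same functions $k_v$ on $\mathcal Z$.
Differentiating and subtracting gives $\pi\wedge dt=0$. Since
$\dim\mathcal Z\ge2$, it follows that $\pi=0$.

By the Frobenius theorem the distribution is integrable. A leaf is the graph of
a local isomorphism $M\to M'$ along which $dx'_v$ is a nonzero multiple of
$dx_v$. That is, $x'_v=\varphi_v(x_v)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
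The systems (\ref{SBKP}) and (\ref{SCKP}) are nondegenerate, and all their
squares are flat. Their solutions are rationally parametrized and their maps
$\Phi$ are rational. By Lemma \ref{l:sub}, the images of their generic solutions
contain nonempty Zariski open subsets of the corresponding spaces $\mathcal Z$.
These two systems are not equivalent, so by Lemma \ref{l:rigid} they are of
different kinds.

For any other system with flat squares, the image of each open subset of $M$ is
open in $\mathcal Z$. It therefore meets the image of the model of the same
kind, and Lemma \ref{l:rigid} gives the equivalence. Together with Sections
\ref{s:types} and \ref{s:tau} this proves the theorem.
\end{proof}

\section{Symmetric and multi-affine equations}\label{s:sym}

The quad-equations of \cite{ABS03,AV} carry a parameter on each class of
parallel edges and have the symmetry of the square. In the corresponding 3D
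setting the nondegeneracy assumption can be dropped.

\begin{theorem}\label{th:sym}
Let $F(x,\dots,x_{123};\alpha_1,\alpha_2,\alpha_3)=0$ be an irreducible analytic
hypersurface in the space of fields and parameters (the parameters may be
absent). Let it be invariant under the symmetries of the cube, which permute the
parameters as they permute the directions. Suppose that its copies on the facets
of the 4-cube are 4D consistent for $(\alpha_1,\dots,\alpha_4)$ in an open set.
Then for generic parameters point transformations reduce the equation to a
linear one or to one of {\rm(\ref{BKP})}, {\rm(\ref{CKP})}, {\rm(\ref{SBKP})},
{\rm(\ref{SCKP})}.
\end{theorem}
\begin{proof}
The group of the cube is transitive on pairs of skew edges. So either the
equation is nondegenerate for generic parameters, and Theorem \ref{th:main}
applies, or all skew pairs are separated. Consider the second case. Call an edge
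$e=vw$ {\em simple} if $r_e$ depends on no fields other than $x_v,x_w$.

Let $e=vw$ join the opposite faces $S\ni v$ and $S'\ni w$, and put
$\theta=\sum_{u\in S}F_udx_u$. The vector fields of the four edges skew to $e$
span the distribution $dx_v=dx_w=\theta=0$, and they kill $r_e$. If $e$ is not
simple, this distribution coincides with $dx_v=dx_w=dr_e=0$ and is integrable.
Take an edge $e'\subset S\setminus v$ and its translate
$e''\subset S'\setminus w$. Then $\theta([Y_{e'},Y_{e''}])=0$, that is,
$Y_{e''}r_{e'}=0$. The edge $e''$ and the four edges skew to $e'$ connect all
six vertices outside $e'$. Hence $e'$ is simple.

So some edge is simple, and by symmetry all are. The product of the functions
$r_{vw}=F_v/F_w$ around a face is $1$, and the four fields on a face are
independent. Hence $\partial\log r_{vw}/\partial x_v$ depends only on $x_v$ and
is the same for the three neighbours $w$ of $v$. It follows that
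$r_{vw}=\mathrm{const}\cdot\varphi'_v(x_v)/\varphi'_w(x_w)$ for some functions
$\varphi_v$. In the variables $\varphi_v(x_v)$ the equation defines a
hyperplane.
\end{proof}

The next result is a 3D counterpart of the classification in \cite{ABS09}.

\begin{theorem}\label{th:aff}
A nondegenerate 4D consistent system of eight irreducible multi-affine equations
is reduced to {\rm(\ref{BKP})} or {\rm(\ref{SBKP})} by M\"obius transformations
of the fields and a symmetry of the 4-cube.
\end{theorem}
\begin{proof}
Freezing six fields of a cube gives a correspondence between the two fields on
an edge. For a multi-affine equation these correspondences are M\"obius maps, so
they form a family with at most three parameters. The number of parameters is
invariant under point transformations.

In Examples 2 and 4 the correspondence between $x_{12}$ and $x_{123}$ is traced
by varying $A_{12}$. For (\ref{CKP}) it is
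$x_{123}=k_0+k_1x_{12}+k_2\sqrt{k_3-x_{12}}$, with independent $k_i$. For
(\ref{SCKP}) both fields are rational functions of $A_{12}$ of degree two, with
derivatives $2w_1^Iw_2^I$. Their critical points are different, and their
critical values are $x_1,x_2$ and $x_{13},x_{23}$. These four independent
values are the branch points of the correspondence and of its inverse. So in
both cases there are at least four parameters, and Theorem \ref{th:main} leaves
only (\ref{BKP}) and (\ref{SBKP}).

Express the given fields through those of the model, and let $S_v$ be the
Schwarzian derivatives of these maps, regarded as quadratic differentials. Every
correspondence $g$ of the model along an edge $vw$ is a M\"obius map in both
sets of variables, so $g^*S_w=S_v$. If $S_w\ne0$, this equation has at most a
one-parameter family of solutions $g$. But the family has two parameters for
(\ref{BKP}) and three for (\ref{SBKP}). Hence all $S_w$ vanish.
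\end{proof}

\section{Concluding remarks}\label{s:conc}

The list of Theorem \ref{th:main} contains no parameters. Whenever lattice
parameters, elliptic or not, appear in a nondegenerate consistent system on the
4-cube, they can be removed by point transformations. In this sense the equation
$Q_4$ of \cite{ABS03} has no eight-point analogue. It also follows that every
such system is algebraic in suitable variables, although only analyticity was
assumed.

We have not classified the degenerate systems without symmetry. They include
families with arbitrary functions, as in Example 5, and by Theorem
\ref{th:main} they include every consistent system which links two different
equations of our list. We do not know whether such a system must contain an
equation which equates a function of one face to a function of the opposite
face.

\end{document}
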